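\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Th}{{\rm Th}_{\forall}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{On the universal theory of torsion groups:\\ an elementary answer to Dyson's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin proved that some universal sentence holds in all finite groups but fails in a torsion group. We give a short proof that relies on no outside results. The sentence is explicit, and expresses the fact that a one-sided inverse of an endomorphism of a finite abelian group is two-sided. It fails in a group of triangular $3\times 3$ matrices that can be built from any infinite finitely generated torsion group.
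\end{abstract}

\section{Introduction}

A first order sentence in the language of groups is {\it universal} if it consists of universal quantifiers followed by a formula without quantifiers. For a class of groups $\mathcal C$, let $\Th(\mathcal C)$ be its {\it universal theory}, that is, the set of universal sentences satisfied by every member of $\mathcal C$. We write $\mathcal F$ for the class of finite groups and $\mathcal T$ for the class of torsion groups.

Since finite groups are torsion, $\Th(\mathcal T)\subseteq \Th(\mathcal F)$. Dyson's question of whether the two theories coincide was settled by Osin \cite[Theorem 1.1]{Osi}. The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[Osin]\label{tor}
The inclusion $\Th(\mathcal T)\subseteq \Th(\mathcal F)$ is strict.
\end{thm}

The proof in \cite{Osi} combines three deep results: the Novikov--Adian theorem \cite{Ad}, the solution of the Restricted Burnside Problem \cite{Z}, and the Olshanskii--Sapir embedding of free Burnside groups into finitely presented groups \cite{OS,Iva}. Theorem \ref{tor} also follows from Ersoy's recent construction of non-sofic Tarski monsters \cite{Er}, which rests on a non-sofic hyperbolic group of Sandhu and Thom \cite{ST} and on Semenov's theorem about torsion quotients of hyperbolic groups.

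We use none of this. Theorem \ref{tor} is obtained from the following statement, whose proof needs only K\"onig's lemma and matrix multiplication.

\begin{thm}\label{ext}
For every infinite finitely generated group $G$, there are a group $H$ and a solvable normal subgroup $N\lhd H$ such that:
\begin{enumerate}
\item[a)] $N$ satisfies the identity $X^6=1$, and $H/N\cong G\times G$;
\item[b)] some sentence of $\Th(\mathcal F)$ is false in $H$.
\end{enumerate}
\end{thm}

If $G$ is torsion, then so is $H$. Thus the only other ingredient is an infinite finitely generated torsion group, such as those of Golod \cite{Gol} or Grigorchuk \cite{Gri}. No proof can do without one, because a torsion group violating a sentence of $\Th(\mathcal F)$ cannot be locally finite. These classical examples do not themselves answer Dyson's question: they are residually finite, and so satisfy $\Th(\mathcal F)$. To make the proof complete, we include the short argument for Grigorchuk's group in Section \ref{sec:gri}. That group is amenable \cite{Gri2}, so the two theories are even separated by an amenable torsion group.

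Osin's method also gives examples of every odd exponent greater than $2^{48}$. Ours gives examples for a different set of exponents, which includes much smaller numbers but no primes (Remark \ref{exp}). We do not reprove that refinement of Theorem \ref{tor} in full, or the undecidability results of \cite{Osi}.

Several ideas below have earlier sources. That an infinite finitely generated group is equidecomposable with a proper subset, and that this yields a one-sided inverse in an algebra of operators, is due to Scarparo \cite{Sca}. Lemma \ref{shift} adapts this to signed permutations. Forcing a whole family of conjugates to commute by finitely many relations goes back to Baumslag \cite{Bau}. Arguments of this kind underlie the triangular group of Abels \cite{Ab} and Kharlampovich's encoding of computations in solvable groups \cite{Kh}. For a recent use of matrix groups over noncommutative rings to obstruct approximation by finite groups, see Elek \cite{El}. What we add is the observation that a one-sided inverse can be detected using only {\it sums} of elements of a torsion group, so that no element of infinite order is ever introduced.

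\section{Finite groups}

We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Fix $k\ge 1$, take variables $x,y,u_1,\ldots,u_k,v_1,\ldots,v_k$, and let $z$ stand for the word $[x,y]$. Consider the equations
\begin{equation}\label{rel}
[u_i,v_j]=[x,v_i]=[y,u_i]=[x,z]=[y,z]=[u_iv_i,z]=1\qquad (1\le i,j\le k)
\end{equation}
and the words
$$
P=\prod_{i=1}^k\prod_{j=1}^k {}^{u_i^{-1}u_j}z,\qquad\quad Q=\prod_{i=1}^k\prod_{j=1}^k {}^{u_iu_j^{-1}}z .
$$
Let $L_k$ be the universal sentence
$$
\forall x\,\forall y\,\forall u_1\ldots\forall u_k\,\forall v_1\ldots\forall v_k\ \big(\,(\ref{rel})\ \&\ P=z\ \Rightarrow\ Q=z\,\big).
$$

\begin{lem}\label{fin}
The sentence $L_k$ holds in every finite group.
\end{lem}

\begin{proof}
Take elements of a finite group that satisfy (\ref{rel}) and $P=z$. The subgroups $U=\langle u_1,\ldots,u_k\rangle$ and $V=\langle v_1,\ldots,v_k\rangle$ centralize each other. Let them act by conjugation. As $u_iv_i$ fixes $z$, for every $v\in V$ we have
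$$
{}^{u_i^{\pm1}v}z={}^{vu_i^{\pm1}}z={}^{vv_i^{\mp1}}z .
$$
So the $V$-orbit of $z$ is $U$-invariant and therefore contains the $U$-orbit of $z$. By symmetry the two orbits are the same set $O$.

The element $x$ commutes with $z$ and with $V$, so it centralizes $O$. The element $y$ commutes with $z$ and with $U$, so it centralizes $O$ too. Hence $z=[x,y]$ centralizes $O$. Conjugating by $U$, we see that every element of $O$ does. Thus $M=\langle O\rangle$ is a finite abelian group normalized by $U$ and $V$.

Since $M$ is abelian, the formulas
$$
\alpha(m)=\prod_{i=1}^k{}^{u_i^{-1}}m,\qquad\quad \beta(m)=\prod_{i=1}^k{}^{u_i}m
$$
define endomorphisms of $M$. Both commute with the action of $V$. As $\alpha\beta(z)=P=z$, the endomorphism $\alpha\beta$ fixes $O$ pointwise, so it is the identity of $M$. Because $M$ is finite, $\beta\alpha$ is the identity as well. In particular $Q=\beta\alpha(z)=z$.
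\end{proof}

\section{Torsion groups}

Let $G$ be an infinite finitely generated group. Consider the vector space over $\mathbb F_3$ with basis $\{e_g\mid g\in G\}$, and let $E$ be its ring of endomorphisms. Let $W\subseteq E$ be the group of all maps of the form
$$
e_g\mapsto \e(g)\,e_{hg}\quad (g\in G),
$$
where $h\in G$ and $\e\colon G\to\{\pm1\}$ is an arbitrary function. Forgetting the signs gives an epimorphism $W\to G$, whose kernel $D=\{\pm1\}^G$ is abelian of exponent $2$.

\begin{lem}\label{shift}
There are $w_1,\ldots,w_k\in W$ such that the elements $A=\sum_i w_i^{-1}$ and $B=\sum_i w_i$ of $E$ satisfy $AB=1$ and $BA\ne1$.
\end{lem}

\begin{proof}
Let $S=S^{-1}$ be a finite generating set of $G$ containing $1$. The Cayley graph is infinite, connected, and locally finite. By K\"onig's lemma there are distinct elements $g_0,g_1,\ldots$ with $g_{n+1}\in Sg_n$ for all $n$. Let $\sigma\colon G\to G$ send each $g_n$ to $g_{n+1}$ and fix all other elements. Then $\sigma$ is a bijection from $G$ onto $G\setminus\{g_0\}$, and for each $g$ there is exactly one $s\in S$ with $sg=\sigma(g)$.

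For $s\in S$, define $f_s,f'_s\in W$ by
$$
f_se_g=-e_{sg},\qquad\quad
f'_se_g=\begin{cases}-e_{sg}&\text{if } sg=\sigma(g),\\ \phantom{-}e_{sg}&\text{otherwise.}\end{cases}
$$
Note that $-2=1$ in $\mathbb F_3$. So if $sg=\sigma(g)$, then $f_s+f'_s$ sends $e_g$ to $e_{sg}$, and $f_s^{-1}+(f'_s)^{-1}$ sends $e_{sg}$ to $e_g$. If $sg\ne\sigma(g)$, both of these images are $0$ instead.

Let $w_1,\ldots,w_k$, where $k=2|S|$, be the list of all the $f_s$ and $f'_s$. Summing over $S$ gives
$$
Be_g=e_{\sigma(g)},\qquad Ae_{\sigma(g)}=e_g,\qquad Ae_{g_0}=0 .
$$
Hence $AB=1$, while $BAe_{g_0}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $H$ be the group of all matrices
$$
\begin{pmatrix} w&*&*\\ 0&1&*\\ 0&0&w'\end{pmatrix},\qquad w,w'\in W,
$$
where the stars are arbitrary elements of $E$.

a) Let $N$ be the kernel of the composition of epimorphisms $H\to W\times W\to G\times G$. It is an extension of the unitriangular group by $D\times D$. The unitriangular group is nilpotent. It has exponent $3$, since in characteristic $3$ we have $(1+X)^3=1+X^3=1$ for every strictly upper triangular $3\times3$ matrix $X$. So $N$ is solvable and its exponent divides $6$.

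b) For $C\in E$ and $i<j$, let $t_{ij}(C)$ be the matrix obtained from the identity matrix by putting $C$ in position $(i,j)$. With $w_1,\ldots,w_k$ as in Lemma \ref{shift}, set
$$
x=t_{12}(1),\qquad y=t_{23}(1),\qquad u_i=\diag(w_i,1,1),\qquad v_i=\diag(1,1,w_i).
$$
Then $z=[x,y]=t_{13}(1)$, which commutes with $x$ and $y$. In each of the pairs $(u_i,v_j)$, $(x,v_i)$, $(y,u_i)$ the two matrices act on disjoint sets of coordinates, and so commute. Furthermore,
$$
{}^{\diag(w,1,w')}t_{13}(C)=t_{13}\big(wC(w')^{-1}\big),\qquad t_{13}(C)\,t_{13}(C')=t_{13}(C+C').
$$
The first formula shows that $u_iv_i$ commutes with $z$, so all the equations (\ref{rel}) hold. The two formulas together give
$$
P=t_{13}(AB)=z,\qquad\quad Q=t_{13}(BA)\ne z .
$$
Thus $L_k$ is false in $H$, whereas $L_k\in\Th(\mathcal F)$ by Lemma \ref{fin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
Apply Theorem \ref{ext} to an infinite finitely generated torsion group $G$, for instance the one in Theorem \ref{gri} below (for which $k=10$). If the image of $h\in H$ in $G\times G$ has order $n$, then $h^{6n}=1$. So $H$ is a torsion group in which a sentence of $\Th(\mathcal F)$ fails.
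\end{proof}

\begin{rem}\label{exp}
If $G$ satisfies $X^n=1$, then $H$ satisfies $X^{6n}=1$. Here $6$ can be replaced by $pq$, for any odd prime $p$ and any $q\ge2$ not divisible by $p$.

To see this, replace $\mathbb F_3$ by the ring $\Lambda=\mathbb F_p[\tau]/(1+\tau+\cdots+\tau^{q-1})$, and the signs by the powers of $\tau$. Then $\tau^q=1$, and $\tau-1$ is invertible because $p\nmid q$. Put $f_se_g=e_{sg}$, and let $f'_se_g$ be $\tau e_{sg}$ if $sg=\sigma(g)$ and $e_{sg}$ otherwise. The operator $B\colon e_g\mapsto e_{\sigma(g)}$ equals $(\tau-1)^{-1}\sum_s(f'_s-f_s)$. Every element of $\Lambda$ is a sum of powers of $\tau$, so $B=\sum_i w_i$ for some $w_i\in W$. Transposing matrices and applying the automorphism $\tau\mapsto\tau^{-1}$ to their entries inverts each $w_i$. Hence $A=\sum_i w_i^{-1}$ is the transpose of $B$, as before. The unitriangular group now has exponent $p$, and the rest of the proof is unchanged.

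Infinite finitely generated groups of exponent $n$ exist for all odd $n\ge665$ \cite{Ad}. For such $n$ we conclude that $\Th(\mathcal C)\subsetneqq\Th(\mathcal C\cap\mathcal F)$ whenever $\mathcal C$ contains all groups satisfying $X^{pqn}=1$.
\end{rem}

\section{Grigorchuk's group}\label{sec:gri}

Nothing in this section is new. The group and the argument come from \cite{Gri}, and the device of weighting the generators is borrowed from Bartholdi \cite{Bar}.

Consider length preserving permutations of the set of finite binary strings. Let $a$ be the involution that changes the first digit of every nonempty string. Given two such permutations $g$ and $h$, let $(g,h)$ act by $0\omega\mapsto 0g(\omega)$ and $1\omega\mapsto 1h(\omega)$. Pairs multiply coordinatewise, and $a(g,h)=(h,g)a$. The rules
$$
b=(a,c),\qquad c=(a,d),\qquad d=(1,b)
$$
define $b,c,d$ by induction on the length of a string.

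\begin{thm}[Grigorchuk]\label{gri}
The group $G=\langle a,b,c,d\rangle$ is infinite and torsion.
\end{thm}

\begin{proof}
The subgroup generated by $b$, $c$, $d$, and $aba=(c,a)$ consists of pairs, so it does not contain $a$. Taking the second coordinate maps this proper subgroup onto $G$. Hence $G$ is infinite.

Each of the six elements $b^2,c^2,d^2,bcd,cdb,dbc$ has the form $(1,r)$, where $r$ is again one of the six. By induction on the length of a string, all six are trivial. So the product of any two distinct letters among $b,c,d$ is the third.

Give $a,b,c,d$ the weights $3,4,3,2$, respectively, and let the weight of a word in these letters be the sum of the weights of its letters. Suppose that some word represents an element $g$ of infinite order, and choose a lightest such word. It has at least two letters. No two cyclically adjacent letters are equal or both belong to $\{b,c,d\}$. Otherwise, after a cyclic permutation, we could cancel them or replace them by their product, which would lower the weight. So, up to conjugation,
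$$
g=as_1as_2\cdots as_m,\qquad m\ge1,\quad s_i\in\{b,c,d\}.
$$

Write each $s_i$ as a pair and move the $m$ displayed letters $a$ to the right. This gives $g=(h_0,h_1)a^m$, where each $s_i$ contributes one of its coordinates to the word $h_0$ and the other to the word $h_1$. The syllables $ab,ac,ad$ weigh $7,6,5$, while their total contributions weigh $6,5,4$. Thus $h_0$, $h_1$, $h_0h_1$, and $h_1h_0$ are all lighter than the chosen word, and so have finite order. But $g^2$ equals $(h_0^2,h_1^2)$ if $m$ is even and $(h_0h_1,h_1h_0)$ if $m$ is odd. Hence $g$ has finite order, a contradiction.
\end{proof}

\end{document}
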